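\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\title[Identifiable quartics via duality on curves]{Identifiable quartics in five variables\\ via duality on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Bc}{\mathcal{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Angelini and Chiantini described the minimal Waring decompositions of a quartic in five variables which is a combination of $r\leq 13$ sufficiently general fourth powers. We give a short proof of their description. The middle catalecticant, the Euler--Jacobi formula and Serre duality on a curve take the place of free resolutions, rank $2$ bundles, an enumeration of divisor classes and computer experiments. For $r=12$ the identifiability test becomes an explicit linear system. For $r=13$ we show that two disjoint decompositions add up to a divisor linearly equivalent to $K_C+x+y$ on a smooth curve $C$ of genus $13$.
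\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complex form of degree $4$ in five variables, given together with an expression
\begin{equation}\label{expr}
T=a_1L_1^4+\dots+a_rL_r^4,
\end{equation}
where the $L_i$ are linear forms and the $a_i$ are non-zero. One wants to decide whether $T$ has a shorter expression and, if not, whether it has another one of the same length. When neither exists, $T$ is \emph{identifiable} of rank $r$.

The answer depends on the set $A\subset\Pj^4$ defined by the $L_i$. For general $A$, Kruskal's criterion \cite{Kruskal}, in the reshaped form of \cite{COV}, covers $r\leq 8$, and $r=9$ is treated in \cite{ACV}. The catalecticant method (see \cite{IK}, and \cite{Ballico} for another approach) gives minimality when $A$ imposes independent conditions on quadrics. It also confines every other minimal expression to the base locus of the quadrics through $A$. This locus is a curve for $r=12$ and a surface for $r=13$, so uniqueness requires more.

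The range $9\leq r\leq 13$ was settled by Angelini and Chiantini \cite{AC}. Suppose that $A$ is general. For $r\leq 11$ every form \eqref{expr} is identifiable. For $r=12$ the exceptions form an irreducible family of dimension $7$, and a second decomposition is residual to $A$ in a complete intersection of type $(2,2,2,3)$. For $r=13$ the forms with a second decomposition $B$ disjoint from $A$ form an irreducible family of dimension $10$, and $A\cup B$ is obtained by two links from a scheme of length $2$. We collect these results in Theorem \ref{main}, and the purpose of this paper is to prove that theorem more simply.

Most of the difficulty lies in the case $r=13$, for which the only proof known to us is the original one. It attaches to $A\cup B$ a rank $2$ bundle on a del Pezzo surface, finds a section with two zeros by going through divisor classes in a Picard lattice of rank $6$, and recovers the links by mapping cones. The construction of the families uses the minimal resolution of general points in $\Pj^4$ \cite{Walter}, and their non-redundancy and dimension are checked by computer.

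We prove instead that $A\cup B$ lies on a \emph{smooth} complete intersection curve $C$ of type $(2,2,3)$. This takes one application of Serre duality and one count of lengths (Proposition \ref{key}). Riemann--Roch then gives $A+B\sim K_C+x+y$, from which we read off the links, the Hilbert function and the family. For $r=12$ the Euler--Jacobi formula gives the coefficients of the non-identifiable forms in closed form. The proofs quote only textbook results and need no machine computation.

Several ingredients are borrowed. The B\'ezout count for $r\leq 11$ and the use of the cubics through $A\cup B$ come from \cite{AC}; see also \cite{Chiantini} for sextics. Relations between the Cayley--Bacharach property, intersections of two curves on a surface and rank $2$ bundles appear in \cite{GHres,Tan}. The map used in Proposition \ref{key} is modelled on elementary biliaison of generalized divisors \cite{HartGD}. Linkage correspondences that dominate both factors, like the one in Corollary \ref{dim10}, are used in \cite{EHS}.

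Section \ref{prel} fixes the notation and collects what we need about relations among fourth powers and about quartic del Pezzo surfaces. Section \ref{quartics} states the theorem and proves it for increasing values of $r$.

\section{Preliminaries}\label{prel}

\subsection{Notation}
Let $W$ be the space of linear forms in five variables, let $\Pj^4$ be the space of lines in $W$, and let $R=\C[y_0,\dots,y_4]$ be its coordinate ring. For each $p\in\Pj^4$ we fix a representative $L_p\in W$ and write $G(p)$ for $G(L_p)$. The spaces $R_d$ and $S^dW$ are dual under $\langle G,L^d\rangle=G(L)$.

A subscheme $X\subset\Pj^4$ has ideal $I_X$ and Hilbert function $h_X(d)=\dim(R/I_X)_d$. If $X$ is finite, $\ell(X)$ is its length, and its \emph{$h$-vector} lists the non-zero differences $h_X(d)-h_X(d-1)$. We write $\Qc(X)$ for the scheme defined by $(I_X)_2$, and $H$ for the hyperplane class of any subvariety. Dimension and irreducibility of a constructible set refer to its closure.

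\begin{defn}
A \emph{decomposition} of $T\in S^4W$ is a finite set $A\subset\Pj^4$ such that $T$ lies in the span of the $L_p^4$, $p\in A$. The \emph{rank} of $T$ is the least length of a decomposition, and $T$ is \emph{identifiable} if only one decomposition has that length.
\end{defn}

\subsection{Equations of finite sets}
We use three standard facts on a finite set $A\subset\Pj^4$.
\begin{itemize}
\item[(F1)] If $\ell(A)\leq 8$ and $A$ is in linearly general position, then $\Qc(A)$ has no points outside $A$ \cite[Theorem 1.4]{Harris}.
\item[(F2)] If $\Qc(A)$ is finite, it has at most $16$ points. This is B\'ezout's theorem for four general quadrics through $A$.
\item[(F3)] If $h_A(2)=\ell(A)$, then $I_A$ is $3$-regular, hence generated in degrees $\leq 3$ \cite[Chapter 4]{Eisenbud}.
\end{itemize}

\subsection{Relations among fourth powers}

\begin{defn}
A \emph{relation} on a finite set $Z\subset\Pj^4$ is a vector $(c_p)_{p\in Z}$ with $\sum c_pL_p^4=0$, that is,
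\begin{equation}\label{rel}
\sum_{p\in Z}c_pG(p)=0\qquad\text{for all }G\in R_4.
\end{equation}
The relation is \emph{full} if no $c_p$ vanishes.
\end{defn}

Relations form a space of dimension $\ell(Z)-h_Z(4)$. The existence of a full one is the Cayley--Bacharach property in degree $4$. Of the known inequalities for such sets \cite{GKR,ACV} we need only the following.

\begin{prop}\label{cubics}
If $Z$ spans $\Pj^4$ and has a full relation, then $h_Z(3)\leq\ell(Z)-5$.
\end{prop}
\begin{proof}
The five vectors $(c_py_i(p))_{p\in Z}$ are independent, and by \eqref{rel} they annihilate $(F(p))_{p\in Z}$ for every cubic $F$.
\end{proof}

Let three quadrics $Q_1,Q_2,Q_3$ and a cubic $F$ vanish at $p$. Their gradients at $L_p$ annihilate $L_p$, so there is a number $J_p(F)$ such that
$$\det(\nabla Q_1,\nabla Q_2,\nabla Q_3,\nabla F,\nabla\lambda)(L_p)=J_p(F)\,\lambda(p)\qquad\text{for all }\lambda\in R_1.$$
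It is linear in $F$, and it is non-zero exactly when the four hypersurfaces meet transversally at $p$.

\begin{prop}\label{jacobi}
If $Q_1,Q_2,Q_3,F$ cut out a set $Z$ of $24$ distinct points, then $(1/J_p(F))_{p\in Z}$ spans the space of relations on $Z$.
\end{prop}
\begin{proof}
The $h$-vector of $Z$ is $(1,4,7,7,4,1)$, so this space has dimension $1$. The form $L_p^4/J_p(F)$ does not depend on the representative $L_p$, and a change of coordinates multiplies all the $J_p(F)$ by one constant. So we may assume $y_0(p)=1$ on $Z$, and then $J_p(F)$ is the affine Jacobian. The Euler--Jacobi formula \cite[Chapter 5, \S2]{GH} states that $\sum_p G(p)/J_p(F)=0$ for every polynomial $G$ of degree at most $(2+2+2+3)-5=4$.
\end{proof}

A smooth complete intersection curve $C\subset\Pj^4$ of type $(2,2,3)$ is projectively normal, of degree $12$ and genus $13$, with $K_C=2H$.

\begin{prop}\label{curve}
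A set $Z$ of $26$ points of such a curve $C$ has a full relation if and only if $Z\sim 2H+E$, where $E$ is an effective divisor of degree $2$ disjoint from $Z$. In this case $Z$ has $h$-vector $(1,4,8,8,4,1)$, and the relation is unique up to a scalar.
\end{prop}
\begin{proof}
Since $h^1(4H)=0$, the relations on $Z$ form a space of dimension $h^1(4H-Z)=h^0(Z-2H)$. The same holds for $Z-p$. So some relation involves $p$ if and only if some member of $|Z-2H|$ misses $p$. Taking a general relation and a general member gives the equivalence.

Now $h_Z(k)=h^0(kH)-h^0((k-2)H-E)$. For $k=0,\dots,5$ the first term is $1,5,13,24,36,48$. The second is $0,0,0,3,11,22$, because $H$ is very ample. This gives the $h$-vector, and in particular $h_Z(4)=25$.
\end{proof}

\subsection{Quartic del Pezzo surfaces}
Let $S\subset\Pj^4$ be a smooth complete intersection of two quadrics. It contains finitely many lines and $K_S=-H$. For all $k$ we have $H^1(S,kH)=0$ and $H^0(S,kH)=(R/I_S)_k$. In particular $h^0(2H)=13$ and $h^0(3H)=25$. Put $\deg N=N\cdot H$, and fix a smooth hyperplane section $\Delta$, which is an elliptic quartic.

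\begin{prop}\label{bound}
Let $N$ be a divisor on $S$. If $\deg N\leq 3$ then $h^0(N)\leq 3$. If $\deg N\leq 8$ then $h^0(N)\leq 13$.
\end{prop}
\begin{proof}
Divisors of negative degree have no sections, and restriction to $\Delta$ gives $h^0(N)\leq h^0(N-H)+\max(\deg N,1)$. The resulting bounds are $3$ and $8+4+1$.
\end{proof}

The last dimension count of the paper uses one case of the Alexander--Hirschowitz theorem \cite{AH}. Their method of specialization gives it in a few lines on $S$.

\begin{prop}\label{terracini}
There is a dense open family $\Omega$ of sets of $13$ points such that every quartic of rank $13$ has only finitely many decompositions in $\Omega$.
\end{prop}
\begin{proof}
Let $\Omega$ consist of the sets $B$ such that the quartics singular along $B$ form a space of the least possible dimension, $70-65=5$. Over this open set the map $(L_1,\dots,L_{13})\mapsto\sum L_i^4$ has injective differential, hence finite fibres. It remains to see that $\Omega\neq\emptyset$. We take for $B$ thirteen general points of $S$.

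Let $n(k;a,b)$ be the dimension of the space of sections of $kH$ that vanish at $a$ general points of $\Delta$ and are singular at $b$ general points of $S$. If $a+2m=4k$ and $0<m\leq b$, move $m$ of the singular points to general points of $\Delta$. A general line bundle of degree $0$ on $\Delta$ has no sections, so $\Delta$ splits off and $n(k;a,b)\leq n(k-1;m,b-m)$. Hence
$$n(4;0,13)\leq n(3;8,5)\leq n(2;2,3)\leq n(1;3,0)=2.$$
Write $I_S=(Q_1,Q_2)$. A quartic $G_1Q_1+G_2Q_2$ is singular along $B$ only if $G_1,G_2$ lie in $(I_B)_2=(I_S)_2$. Such quartics span a space of dimension $3$, so $B\in\Omega$.
\end{proof}

\section{Quartics in five variables}\label{quartics}

From now on $A\subset\Pj^4$ is a set of $r\leq13$ points and $T=\sum_{p\in A}a_pL_p^4$. We consider the following conditions.
\begin{itemize}
\item[$(i)$] No $a_p$ vanishes.
\item[$(ii)$] $A$ is in linearly general position.
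\item[$(iii)$] $h_A(2)=r$.
\item[$(iv)$] $\Qc(A')$ is finite for every $A'\subseteq A$ with $\ell(A')\leq 11$.
\item[$(v)$] (For $r=12$.) $\Qc(A)$ is an irreducible curve.
\item[$(vi)$] (For $r=13$.) $\Qc(A)$ is a smooth surface $S$, no line of $S$ meets $A$, and no curve of degree $\leq 8$ on $S$ contains $A$.
\end{itemize}
Conditions $(i)$--$(v)$ are those of \cite{AC}, without the assumption on the resolution of $I_A$. For $r=13$ the description in \cite{AC} is given for general $A$, and $(vi)$ is an explicit substitute for generality.

A \emph{second decomposition} of $T$ is a decomposition $B\neq A$ of length $r$. Fix $A$ and let the coefficients vary subject to $(i)$. We denote by $\Tc_A\subset\Pj^{r-1}$ the set of forms, up to scalars, that have a second decomposition disjoint from $A$, and by $\Bc_A$ the set of all these decompositions.

\begin{thm}[cf.\ {\cite[Section 3]{AC}}]\label{main}
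Under $(i)$ and $(iii)$, the form $T$ has rank $r$. Under $(i)$--$(iv)$, the following hold.
\begin{itemize}
\item[(a)] If $r\leq 11$, then $T$ is identifiable.
\item[(b)] Let $r=12$ and assume $(v)$. Every second decomposition is disjoint from $A$. A set $B$ of $12$ points disjoint from $A$ lies in $\Bc_A$ if and only if $A\cup B$ is a complete intersection of type $(2,2,2,3)$. For general $A$, the family $\Tc_A$ is irreducible of dimension $7$.
\item[(c)] Let $r=13$. The second decompositions that meet $A$ are the sets $B'\cup\{p\}$, where $p\in A$ and $B'$ is a second decomposition of $T-a_pL_p^4$. They meet $A$ only in $p$.
\item[(d)] Let $r=13$ and assume $(vi)$. A set $B$ of $13$ points disjoint from $A$ lies in $\Bc_A$ if and only if $Z=A\cup B$ lies on a smooth curve $C\in|3H|$ of $S$ on which
$$Z\sim 2H+E,\qquad E\geq0,\quad \deg E=2,\quad E\cap Z=\emptyset.$$
Then $Z$ has $h$-vector $(1,4,8,8,4,1)$ and is obtained from $E$ by two links on $S$, of types $(1,2,2,3)$ and $(2,2,3,3)$. For general $A$, the family $\Tc_A$ is irreducible of dimension $10$.
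\end{itemize}
In (b) and (d), each $B\in\Bc_A$ decomposes exactly one point of $\Tc_A$.
\end{thm}

We first check that the theorem applies to general sets.

\begin{prop}\label{general}
A general set $A$ of $r\leq 13$ points satisfies $(ii)$--$(vi)$, and for $r=12$ the curve $\Qc(A)$ is smooth.
\end{prop}
\begin{proof}
Conditions $(ii)$ and $(iii)$ are clear. If $X$ is a smooth complete intersection of $k=2$ or $3$ quadrics, then $15-k$ general points of $X$ satisfy $(iii)$ and have $\Qc(A)=X$. By openness, $\Qc(A)$ is a smooth irreducible curve for $12$ general points of $\Pj^4$, and a smooth surface for $13$. Removing one of the $12$ points adds a quadric that does not contain the curve. This gives $(iv)$, because subsets of general sets are general.

On a fixed $S$ the curves of degree $\leq8$ move in finitely many linear systems, of dimension $\leq12$ by Proposition \ref{bound}. So $13$ general points of $S$ satisfy $(vi)$. The pairs $(S,A)$ with $A\subset S$ form an irreducible variety which dominates the sets of $13$ points, and $(vi)$ is a constructible condition. Hence it holds for general $A$.
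\end{proof}

The next statement is the classical catalecticant argument \cite{IK}. It proves the assertion on the rank.

\begin{prop}\label{cat}
Assume $(i)$ and $(iii)$, and let $T=\sum_{q\in B}b_qL_q^4$ with $\ell(B)\leq r$. Then $\ell(B)=r$, no $b_q$ vanishes, $(I_B)_2=(I_A)_2$, and $b_p=a_p$ for all $p\in A\cap B$.
\end{prop}
\begin{proof}
Contraction with $T$ is the linear map $R_2\to S^2W$ given by
\begin{equation}\label{contr}
G\longmapsto\sum_{p\in A}a_pG(p)L_p^2=\sum_{q\in B}b_qG(q)L_q^2 .
\end{equation}
By $(iii)$, for each $p\in A$ there is a quadric $G_p$ equal to $1$ at $p$ and to $0$ on the rest of $A$. So the image of \eqref{contr} is the $r$-dimensional span of the $L_p^2$. It lies in the span of the $L_q^2$ with $b_q\neq0$. Hence there are $r$ of these, and they are a basis of the same space. Taking annihilators gives $(I_B)_2=(I_A)_2$. For $p\in A\cap B$, put $G=G_p$ and compare the coefficients of $L_p^2$ in this basis.
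\end{proof}

In particular, if $B$ is a second decomposition disjoint from $A$, then $A\cup B$ lies in $\Qc(A)$ and has a full relation. Conversely, suppose that $B$ has $r$ points and is disjoint from $A$, and that the relations on $A\cup B$ are spanned by a full one $(c_p)$. Then $B\in\Bc_A$, and $\sum_{p\in A}c_pL_p^4$ is the only point of $\Tc_A$ that $B$ decomposes.

\subsection{Common points and case $r\leq 11$}

\begin{prop}\label{twelve}
Assume $(i)$--$(iv)$. If $B$ is a second decomposition of $T$, then $\ell(A\setminus B)\geq12$.
\end{prop}
\begin{proof}
The sets $A'=A\setminus B$ and $B'=B\setminus A$ have the same length $s\geq1$. By Proposition \ref{cat} the common terms cancel, so $A'$ and $B'$ decompose the same form. Applied to this form, the proposition gives $B'\subset\Qc(A')$. Thus $s\geq9$ by (F1). Then $\Qc(A')$ has at least $18$ points, so it is infinite by (F2), and $s\geq 12$ by $(iv)$.
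\end{proof}

This proves (a) and the disjointness in (b). For $r=13$ it shows that $A$ and $B$ share at most one point $p$, whose term cancels. Conversely, if $B'$ is a second decomposition of $T-a_pL_p^4$, then $p\notin B'$ because $T$ has rank $13$, and $B'\cup\{p\}$ is a second decomposition of $T$. This proves (c).

\subsection{Case $r=12$}
Assume $(i)$--$(v)$ and let $Q_1,Q_2,Q_3$ be a basis of $(I_A)_2$. The complete intersection $C=\Qc(A)$ has degree $8$ and $h_C(3)=20$. It is reduced, since otherwise its support would have degree $\leq4$ and would impose at most $9$ conditions on quadrics. The space $(I_A/I_C)_3$ has dimension $8$, and each $J_p$ with $p\in A$ is a linear form on it.

\begin{prop}\label{r12}
The second decompositions of $T$ are the sets $(C\cap F)\setminus A$, where $F\in(I_A/I_C)_3$ is such that $C\cap F$ is reduced and
\begin{equation}\label{test}
J_p(F)=1/a_p\qquad\text{for all }p\in A.
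\end{equation}
\end{prop}
\begin{proof}
Let $B$ be a second decomposition. The set $Z=A\cup B$ consists of $24$ points of $C$, and $h_Z(3)\leq19$ by Proposition \ref{cubics}. So a cubic $F$ contains $Z$ but not $C$, and $Z=C\cap F$ by B\'ezout's theorem. By Proposition \ref{jacobi}, a multiple of $F$ satisfies \eqref{test}. Conversely, for $F$ as in the statement, Proposition \ref{jacobi} gives $T=-\sum L_q^4/J_q(F)$, where $q$ runs over $(C\cap F)\setminus A$.
\end{proof}

\begin{coro}\label{dim7}
If $C$ is singular at a point of $A$, then $\Tc_A$ is empty. Otherwise $\Tc_A$ is irreducible, of dimension $7$ if $2A\not\sim3H$ on $C$ and of dimension $6$ if $2A\sim 3H$.
\end{coro}
\begin{proof}
If $C$ is singular at $p\in A$, then $J_p=0$ and \eqref{test} has no solution. Otherwise $C\cap F$ is reduced for general $F$, by (F3) and Bertini's theorem. So $\Tc_A$ is obtained by inverting the coordinates on a dense subset of $\Pj(\operatorname{im}J)$, where $J=(J_p)_{p\in A}:\C^8\to\C^{12}$. The kernel of $J$ is $H^0(C,3H-2A)$. As $3H-2A$ has degree $0$, this kernel has dimension $1$ if $2A\sim3H$ and is zero otherwise.
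\end{proof}

Twelve general points of a smooth $C$ satisfy $2A\not\sim3H$, since $C$ has genus $5$, and injectivity of $J$ is an open condition. This completes the proof of (b).

\begin{rem}
If the system \eqref{test}, of $12$ linear equations in $8$ unknowns, has no solution, then $T$ is identifiable. This test succeeds outside a subset of dimension $\leq 7$ of $\Pj^{11}$, and it replaces the last two steps of the algorithm in \cite{AC}.

The value $7$ is stated in \cite{AC} for all $A$ satisfying the conditions of that paper, on the basis of computed examples. Corollary \ref{dim7} determines exactly for which $A$ it holds.
\end{rem}

\subsection{Case $r=13$}
Assume $(i)$--$(iv)$ and $(vi)$. The following is the main step.

\begin{prop}\label{key}
If $B$ is a second decomposition disjoint from $A$, then $Z=A\cup B$ lies on a smooth curve $C\in|3H|$ of $S$.
\end{prop}
\begin{proof}
The set $Z$ lies on $S$ and has a full relation. By Proposition \ref{cubics}, the space $V$ of sections of $\Oc_S(3H)$ vanishing on $Z$ has dimension at least $25-21=4$. Let $D\geq 0$ be its fixed divisor, with equation $\delta$, and write
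$$M=3H-D,\qquad V=\delta U\ \text{ with }\ U\subseteq H^0(S,M),\qquad Y=Z\setminus D.$$
The base scheme $X$ of $U$ is finite and contains $Y$. Proposition \ref{bound} gives $\deg M\geq4$. Hence $\deg D\leq8$, and $Y\neq\emptyset$ by $(vi)$.

\smallskip
\emph{Step 1: duality.} Choose $f,g\in U$ without common components, and let $\Gamma\subset S$ be the curve $g=0$. Applying \eqref{rel} to $\delta\cdot H^0(S,M+H)$ shows that $Y$ imposes dependent conditions on $H^0(S,M+H)$. This space surjects onto $H^0(\Gamma,M+H)$, because $H^1(S,H)=0$. Therefore $H^1(\Ic_{Y,\Gamma}(M+H))\neq0$. Since $\omega_\Gamma=\Oc_\Gamma(M-H)$, Serre duality on the possibly non-reduced curve $\Gamma$ \cite[III.7]{Hart} gives a non-zero map
$$\varphi:\Ic_{Y,\Gamma}\longrightarrow\Oc_\Gamma(-2H).$$
We have $M-2H=H-D$ and $H^0(S,-2H)=H^1(S,-2H)=0$. So for $u\in U$ the section $\varphi(u|_\Gamma)$ lifts uniquely to a section $\alpha(u)\in H^0(S,H-D)$. Put $\gamma=\alpha(f)$. For every local section $s$ of $\Ic_{Y,\Gamma}$ we have $f\varphi(s)=\varphi(fs)=\gamma s$. As $f$ is not a zero divisor on $\Gamma$, it follows that $\gamma\neq0$. Taking $s=u|_\Gamma$ gives on $S$
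\begin{equation}\label{syz}
\gamma u=\alpha(u)f+\beta(u)g\qquad(u\in U),
\end{equation}
with $\alpha,\beta:U\to H^0(S,H-D)$ linear.

From here on we use only \eqref{syz}, which is preserved if we replace $g$ by $g+tf$ and $\alpha$ by $\alpha-t\beta$. Taking $t\in\C$ general, we may assume that $\Gamma$ contains no line and no component of $\gamma=0$.

\smallskip
\emph{Step 2: $D$ is zero or a line.} If $\alpha(u)=0$, then $g$ divides $\gamma u$, so $u\in\C g$. Hence $\delta\alpha(U)$ is a space of linear forms of dimension $\geq3$. It defines a linear space $\Lambda$ of dimension $\leq 1$ which contains the scheme $D$. Let $X'\subset\Gamma$ be the scheme defined by $\alpha(U)$. There are two possibilities.
\begin{itemize}
\item $D=\Lambda$ is a line. Then $\delta\alpha(U)$ generates the ideal sheaf of $D$, so $X'=\emptyset$.
\item $D=0$. Then $X'=\Lambda\cap\Gamma$ has length $\leq3$, because $\Gamma$ contains no line and is cut out by forms of degree $\leq3$.
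\end{itemize}

\smallskip
\emph{Step 3: lengths.} By \eqref{syz}, locally on $\Gamma$ we have $\gamma\,\Ic_{X,\Gamma}=f\,\Ic_{X',\Gamma}$. Neither $\gamma$ nor $f$ is a zero divisor on $\Gamma$, so taking colengths gives $(M-2H)\cdot M+\ell(X)=M^2+\ell(X')$, that is,
$$\ell(X)=24-2\deg D+\ell(X').$$
If $D$ is a line, then $\ell(X)=22$. But $D$ misses $A$ by $(vi)$, and it contains at most three points of $B$ because $h_B(2)=13$. So $\ell(Y)\geq23$, a contradiction.

Therefore $D=0$, and the base scheme $X$ of $V$ has length $\leq27$ and contains the $26$ points of $Z$. At each of its points $X$ has length $\leq2$, whereas the square of the maximal ideal has colength $3$. So the general member of $V$ is smooth at the points of $X$. It is smooth elsewhere by Bertini's theorem.
\end{proof}

Propositions \ref{key} and \ref{curve} give the equivalence in (d), the $h$-vector, and the fact that $B$ determines $T$. To obtain the links, take a hyperplane containing $E$. It cuts on $C$ a divisor $E+E'$ with $\deg E'=10$. Then $E'+Z\sim3H$, so $E'+Z$ is cut on $C$ by a cubic. Thus $E$ is linked to $E'$ in a complete intersection of type $(1,2,2,3)$, and $E'$ is linked to $Z$ in one of type $(2,2,3,3)$. This is the double linkage of \cite{AC}.

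The next statement finishes the proof of Theorem \ref{main}.

\begin{coro}\label{dim10}
For a general set $A$ of $13$ points, $\Bc_A$ and $\Tc_A$ are irreducible of dimension $10$.
\end{coro}
\begin{proof}
Let $\Pc$ be the irreducible variety of triples $(C,E,A)$, where $C$ is a smooth complete intersection of type $(2,2,3)$, $E$ is an effective divisor of degree $2$ on $C$, and $A\subset C\setminus E$ is a set of $13$ points with $h^0(2H-A)=0$. Riemann--Roch gives $h^0(A)=1$, hence $h^0(A-E)=0$, hence $h^0(2H+E-A)=1$. So there is a unique effective divisor $B$ with $A+B\sim2H+E$, and it depends algebraically on the triple. Moreover $h^0(2H-B)=h^0(A-E)=0$.

Let $\Pc^\circ$ be the open set where $A+B$ is reduced and disjoint from $E$. It is not empty. Indeed $|2H+E|$ has degree $26$, twice the genus, so it has no base points, and its general member $Z$ is reduced and disjoint from $E$. Since $h^0(2H-Z)=0$ and $h^0(2H)=13$, some subset $A\subset Z$ of $13$ points has $h^0(2H-A)=0$.

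The map $(C,E,A)\mapsto A$ is dominant, by Proposition \ref{general}, (F3) and Bertini's theorem. Exchanging $A$ and $B$ is an involution of $\Pc^\circ$, so the map $(C,E,A)\mapsto B$ is dominant too. Hence, for general $A$, the fibre $\Pc_A^\circ$ contains triples for which $B$ lies in the set $\Omega$ of Proposition \ref{terracini}.

In this fibre $C$ varies in the $\Pj^{11}$ of members of $|3H|$ through $A$ on $S$, so $\Pc^\circ_A$ is irreducible of dimension $11+2$. By the equivalence in (d), it maps onto $\Bc_A$. For a given $B$, the curve $C$ can be any smooth member of $|3H|$ through $Z=A\cup B$, and $C$ determines $E$ because $h^0(Z-2H)=1$. As $h_Z(3)=21$, these curves fill an open subset of a $\Pj^3$. Thus $\Bc_A$ is irreducible of dimension $10$. Finally, $B\mapsto T$ maps $\Bc_A$ onto $\Tc_A$, and it has finite fibres on the dense subset $\Bc_A\cap\Omega$.
\end{proof}

\end{document}
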